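\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\prb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TC}{TC}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\allowdisplaybreaks

\begin{document}

\title{\bf A Poincar\'e--Maxwell--Borel lemma and conditional limit theorems for arbitrary high-dimensional convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
We show that the asymptotic independence in the Poincar\'e--Maxwell--Borel lemma is a consequence of convexity and requires no symmetry. If $X$ is uniformly distributed in any isotropic convex body in $\R^n$, then, in every orthonormal basis, $k$ randomly chosen coordinates of $X$ are on average within total variation distance $Ck\log n/\sqrt n$ of being independent. The resulting range of $k$ is optimal up to the logarithm. The result extends to every log-concave vector, with a bound that depends only on the norm of its correlation matrix. We deduce conditional limit theorems in which the conditioning event is a general convex set. The proof bounds the total correlation by pairwise terms along a Gaussian channel, and controls these terms by a dimension-free trace inequality for hyperplane sections.
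\end{abstract}

\section{Introduction \& Main results}

The Poincar\'e--Maxwell--Borel lemma makes two assertions about a random point of a high-dimensional Euclidean sphere or ball. Each coordinate is nearly Gaussian, and a few coordinates are nearly independent; see Diaconis and Freedman \cite{DF} for a quantitative version. When the ball is replaced by another body, the limit law changes, but the independence has been found again and again. It was proved for $\ell_p$-spheres by Mogul'ski\u{\i} \cite{Mo} and Rachev and R\"uschendorf \cite{RR}, and for Orlicz balls by Johnston and Prochno \cite{JP} and Barthe and Wolff \cite{BW}. For Lorentz balls it is due to Kabluchko, Prochno and Sonnleitner \cite{KPS} and, very recently, Matzberger and Prochno \cite{MP}.

Independence also survives conditioning on certain rare events. Kim and Ramanan \cite{KR} proved this for a point of an $\ell_p$-sphere with small $\ell_q$-norm. Fr\"uhwirth and Prochno \cite{FP} proved it for a point of one Orlicz ball conditioned to lie in another, by combining a Sanov-type large deviation principle with the Gibbs conditioning principle.

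All these arguments use an explicit description of the body in terms of the empirical measure of the coordinates. Much less is known without such a description. The central limit theorem for convex bodies \cite{K07,EK} concerns generic directions, in which the marginals are Gaussian, and does not describe a prescribed basis. An arbitrary measure can be decomposed into pieces with weak correlations \cite{EAM}, but the pieces need not resemble the original measure. Approximate independence is known for particular classes of interacting systems \cite{BPS,La,LYZ}. Finally, a Poincar\'e inequality, now available with a dimension-free constant \cite{BKL,BK}, decorrelates Lipschitz functions of typical coordinates. This suffices for qualitative statements about a fixed number of coordinates. It does not by itself give good bounds in total variation, since marginal densities of convex bodies have jumps and the relevant test functions are rough.

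In this work we prove a quantitative independence theorem for all convex bodies and all log-concave measures. The only hypothesis concerns linear correlations, and it is necessary.

\subsection{Main results}

Let $X=(X_1,\dots,X_n)$ be a log-concave random vector, for instance one that is uniform in a convex body. We always assume that $n\ge2$ and that no $X_i$ is constant. Let $R$ be the correlation matrix of $X$ and $\|R\|\in[1,n]$ its operator norm. For $S\subseteq\{1,\dots,n\}$, write $X_S=(X_i)_{i\in S}$ and let $R_S$ be the corresponding submatrix. We measure the dependence in $X_S$ by relative entropy and by total variation:
\[
\TC(X_S):=H\Big(\mathrm{Law}(X_S)\,\Big|\,\bigotimes_{i\in S}\mathrm{Law}(X_i)\Big),\qquad
\Delta(X_S):=d_{\rm TV}\Big(\mathrm{Law}(X_S),\,\bigotimes_{i\in S}\mathrm{Law}(X_i)\Big).
\]
The first quantity is called the total correlation. For a Gaussian vector it equals $-\frac12\log\det R_S$. We denote by $\E_S$ the average over all subsets with $k$ elements. The letter $C$ stands for an absolute constant.

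\begin{thmalpha}\label{thmA}
Let $X$ be a log-concave random vector in $\R^n$ and let $1\le k\le n$.
\begin{itemize}
\item[(i)] If $R$ is invertible, then
\[
\E_S\Big[\TC(X_S)+\tfrac12\log\det R_S\Big]\le C\,\|R\|\,\frac{k^2\log^2n}{n}.
\]
In particular, $\E_S\TC(X_S)\le Ck^2\log^2 n/n$ whenever the coordinates are uncorrelated.
\item[(ii)] In all cases,
\[
\E_S\,\Delta(X_S)\le C\,k\log n\,\sqrt{\frac{\|R\|}{n}}.
\]
\end{itemize}
\end{thmalpha}

Thus, in every isotropic convex body and every orthonormal basis, most sets of $k=o(\sqrt n/\log n)$ coordinates are asymptotically independent in total variation. The same holds in every unconditional convex body, without any normalization.

\begin{rem}
Theorem \ref{thmA} is optimal up to the logarithms. Let $X$ be uniform in a product of $n/2$ discs, so that $R$ is the identity, and let $M$ be the number of discs with both coordinates in $S$. Then $\TC(X_S)=c_0M$ and $\Delta(X_S)\ge1-c_1^M$ for absolute constants $c_0>0$ and $c_1\in(0,1)$. Hence $\E_S\TC(X_S)=c_0k(k-1)/(2n-2)$, and $\E_S\Delta(X_S)\to1$ if $k/\sqrt n\to\infty$. The example also shows that exceptional sets $S$ must be allowed. We do not know whether the logarithms can be removed.
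\end{rem}

\begin{rem}
For Euclidean and Orlicz balls, the works cited above give a longer range of $k$ and identify the law of a single coordinate. Neither is possible in our generality. The range is limited by the preceding example, and every one-dimensional log-concave law occurs as a marginal.
\end{rem}

Uncorrelated Gaussian variables are independent. Asymptotically, and for typical coordinates, the same is true of all log-concave vectors.

\begin{cor}\label{cor}
For each $n$, let $X^{(n)}$ be log-concave in $\R^n$ with correlation matrix $R^{(n)}$. Fix $k\ge2$. As $n\to\infty$, the following are equivalent:
\[
\text{\rm(a)}\ \ \E_S\Delta\big(X^{(n)}_S\big)\to0,\qquad
\text{\rm(b)}\ \ \frac1{n^2}\sum_{i\ne j}\big(R^{(n)}_{ij}\big)^2\to0,\qquad
\text{\rm(c)}\ \ \|R^{(n)}\|=o(n).
\]
\end{cor}

Our second result concerns the empirical measure $\mathcal L^n=\frac1n\sum_i\delta_{X_i}$. It shows that its fluctuations are no larger than for independent samples when $\|R\|$ is bounded, even for discontinuous test functions. Here no logarithm is lost. Let $\|g\|_{BV}$ denote the total variation of $g:\R\to\R$.

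\begin{thmalpha}\label{thmB}
Let $X$ be a log-concave random vector in $\R^n$. For all functions $g_1,\dots,g_n$ of bounded variation,
\[
\Var\Big[\sum_{i=1}^ng_i(X_i)\Big]\le C\,\|R\|\sum_{i=1}^n\|g_i\|_{BV}^2 .
\]
In particular, $\Var[\mathcal L^n(J)]\le C\|R\|/n$ for every interval $J$.
\end{thmalpha}

Conditioning on a convex set preserves log-concavity, however small the set is. This leads to conditional limit theorems far outside the scope of the Gibbs conditioning principle. Recall that an Orlicz function is an even convex function $V:\R\to[0,\infty)$ that vanishes only at $0$. We put
\[
\mathbb B^{n,V}_r:=\Big\{x\in\R^n:\sum_{i=1}^nV(x_i)\le rn\Big\},\qquad \mu_V(dx):=\frac{e^{-V(x)}dx}{\int_\R e^{-V(t)}dt}.
\]

\begin{thmalpha}\label{thmC}
Let $V$ be an Orlicz function and let $K\subseteq\R^n$ be a closed convex set.
\begin{itemize}
\item[(i)] Assume that, for all $i\neq j$, the set $K$ is invariant under some change of signs of the coordinates that reverses exactly one of $x_i$ and $x_j$. Let $r>0$ be such that $K\cap\mathbb B_r^{n,V}$ has positive volume, and let $X$ be uniform in $\mathbb B^{n,V}_r$ conditioned on $K$. Then
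\[
\E_S\TC(X_S)\le C\,\frac{k^2\log^2n}{n}.
\]
\item[(ii)] Assume that $V(x)-x^2/2$ is convex and that $\mu_V^{\otimes n}(K)\ge e^{-an}$ for some $a>0$. Let $X$ have law $\mu_V^{\otimes n}$ conditioned on $K$, and let $\eps\in(0,\frac12]$. Then there is a set $J$ of at least $(1-\eps)n$ indices such that, for $k\le|J|$, the average over the $k$-element subsets $S$ of $J$ satisfies
\[
\E_{S\subseteq J}\,\Delta(X_S)\le C(V,a,\eps)\,\frac{k\log n}{\sqrt n}.
\]
\end{itemize}
\end{thmalpha}

\begin{rem}
Part (i) applies to every unconditional $K$. It also applies, for $n=m^2$, to the balls of every unitarily invariant norm on $m\times m$ matrices, since one may reverse a row or a column. Part (ii) applies to a standard Gaussian vector conditioned on an arbitrary convex event of at least exponentially small probability.
\end{rem}

Let us describe the proof of Theorem \ref{thmA}. We observe the vector through a Gaussian channel of increasing precision; this is Eldan's stochastic localization \cite{El} in the information-theoretic form of \cite{EAM,KP}. The first new ingredient, Lemma \ref{lem:pairs}, bounds the rate at which the channel destroys total correlation by a sum over \emph{pairs} of coordinates. Averaging over $S$ then produces the factor $k^2/n^2$, and we never have to control the measure conditioned on many coordinates. The pair sum is bounded by the variance of a sum of rough functions of single coordinates. We estimate it by the $H^{-1}$ method of Klartag \cite{K09} and Barthe and Klartag \cite{BaK}. What makes this possible is the second new ingredient, the trace inequality of Proposition \ref{prop:trace}, combined with Grothendieck's theorem.

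\section{Notation and Preliminaries}

\subsection{Notation}

The letters $c,C$ denote positive absolute constants that may change from line to line, and $A\lesssim B$ means $A\le CB$. We write $h$ for differential entropy, $H$ for relative entropy and $I$ for mutual information. A random vector is \emph{isotropic} if it is centered with identity covariance. We call it \emph{regular} if it has a smooth, strictly positive, log-concave density. Throughout, $G$ is a standard Gaussian vector independent of everything else. For $F\in C_c^\infty(\R^n)$ and a probability measure $\nu$, we put
\[
\|F\|_{H^1(\nu)}^2:=\int\big(F^2+|\nabla F|^2\big)\,d\nu .
\]

\subsection{Log-concave measures}

We use the following standard facts; see \cite{BGVV,LV}. Marginals of log-concave functions are log-concave (Pr\'ekopa's theorem). A log-concave density $q$ on $\R$ with mean $m$ and variance $\sigma^2$ has fourth central moment at most $C\sigma^4$, and
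\begin{equation}\label{eq:1d}
\sigma q\le1,\qquad \sigma q(x)\le Ce^{-c|x-m|/\sigma},\qquad \sigma q\ge c\ \text{ on }[m-c\sigma,m+c\sigma].
\end{equation}
An isotropic log-concave density on $\R^2$ is at most $Ce^{-c|x|}$. An isotropic log-concave density $f$ on $\R^n$ satisfies \cite[Theorem 5.14]{LV}
\begin{equation}\label{eq:LV}
f(v)\ge2^{-n}f(0)\qquad\text{for }|v|\le1/9 .
\end{equation}

The Poincar\'e constant $C_P(\nu)$ is the least $P$ such that $\Var_\nu F\le P\int|\nabla F|^2d\nu$ for all locally Lipschitz $F$. It dominates $\|\Cov\nu\|$. Moreover, every $L$-Lipschitz function $F$ satisfies
\begin{equation}\label{eq:GM}
\int\exp\bigg(\frac{|F-\int F\,d\nu|}{L\sqrt{C_P(\nu)}}\bigg)d\nu\le C .
\end{equation}
If $\nu$ is $t$-strongly log-concave, meaning that its density times $e^{t|x|^2/2}$ is log-concave, then $C_P(\nu)\le1/t$ by the Brascamp--Lieb inequality. We also use the recent solution of the Kannan--Lov\'asz--Simonovits conjecture \cite[Theorem 1.1]{BKL}, \cite{BK}: there is an absolute constant $C_0\ge1$ such that every log-concave $\nu$ satisfies
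\begin{equation}\label{eq:KLS}
C_P(\nu)\le C_0\|\Cov\nu\| .
\end{equation}
The constants in the proof of Theorem \ref{thmA} depend polynomially on $C_0$. Klartag's earlier bound $C_0\lesssim\log n$ \cite{K23} therefore already gives that theorem with a larger power of the logarithm.

Let $\nu=e^{-\varphi}dx$ be regular and let $\mathscr Lf=\Tr\nabla^2f-\langle\nabla\varphi,\nabla f\rangle$. The functions $\mathscr Lf$ with $f\in C_c^\infty(\R^n)$ are dense among the centered functions in $L^2(\nu)$ \cite{CFM}. If $C_P(\nu)\le1$, then integration by parts and Bochner's formula give
\begin{equation}\label{eq:bochner}
\int|\nabla f|^2d\nu\le\int(\mathscr Lf)^2d\nu,\qquad\int\|\nabla^2f\|_{\rm HS}^2\,d\nu\le\int(\mathscr Lf)^2d\nu .
\end{equation}

\subsection{The Gaussian channel}

Let $Z$ have law $\nu$, let $(B_t)$ be an independent Brownian motion in $\R^n$, and put $\theta_t:=tZ+B_t$. The conditional law of $Z$ given $\theta_t$ is
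\[
\nu_t(dz)\propto e^{\langle\theta_t,z\rangle-t|z|^2/2}\,\nu(dz),\qquad\text{and}\qquad\E\nu_t=\nu .
\]
If $\nu$ is regular, then $\nu_t$ is regular and $t$-strongly log-concave. In particular, $A_t:=\Cov\nu_t$ satisfies $\|A_t\|\le1/t$. For every square-integrable $Z$ we have \cite{GSV}
\begin{equation}\label{eq:immse}
I(Z;\theta_T)=\frac12\int_0^T\E\big|Z-\E[Z|\theta_t]\big|^2dt .
\end{equation}
If $Z$ is isotropic and log-concave, then (see \cite{KL})
\begin{equation}\label{eq:cov}
\prb\big[\|A_t\|>2\big]\le e^{-c/t}\qquad\text{for }0<t\le c/\log^2n .
\end{equation}

\subsection{Factorization through $L^1$}

By the little Grothendieck theorem \cite{Pi}, every bounded operator $\Psi$ from an $L^\infty$-space to a Hilbert space is $2$-summing, with $2$-summing norm at most $\sqrt{\pi/2}\,\|\Psi\|$. Between Hilbert spaces, the $2$-summing norm is the Hilbert--Schmidt norm. Passing to adjoints gives the following: if $\mathcal H$ is a Hilbert space and $\Psi:\R^n\to L^1$ and $\Phi:L^1\to\mathcal H$ are bounded, then
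\begin{equation}\label{eq:GT}
\sum_{l=1}^n\|\Phi\Psi e_l\|^2_{\mathcal H}\le\frac\pi2\,\|\Phi\|^2\|\Psi\|^2 .
\end{equation}

\section{Proof of Theorem \ref{thmA}}

In Subsections \ref{sub:var}--\ref{sub:reg}, $Z$ is a regular vector in $\R^n$ with law $\nu$ and density $p$, and $u$ is a unit vector. The variable $\xi=\langle Z,u\rangle$ has density $q$, mean $m$ and variance $\sigma^2$. We define the weight
\[
w(x):=(\sigma q(x))^{1/4}\le1 .
\]

\subsection{Lower bounds for the conditional variance}\label{sub:var}

We first show that the channel rarely determines $\xi$ with unusual precision. Put $\sigma_t^2:=\Var[\xi|\theta_t]$.

\begin{lem}\label{lem:var}
\begin{itemize}
\item[(i)] There is an absolute constant $s_0\in(0,1]$ such that, if $C_P(\nu)\le P$, then $\E\sigma_t^{-3}\lesssim\sigma^{-3}$ for $0<t\le s_0/P$.
\item[(ii)] If $Z$ is isotropic, then $\prb[\sigma_t\le\eta]\lesssim(1+t)\eta^2$ for all $t,\eta>0$.
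\end{itemize}
\end{lem}

\begin{proof}
Let $a(\theta)$ and $v(\theta)$ be the mean and variance of $\xi$ given $\theta_t=\theta$. Then $\nabla a=\Cov_{\nu_t}(\xi,Z)$ and $\nabla v=\Cov_{\nu_t}((\xi-a)^2,Z)$. Since $\|A_t\|\le1/t$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:grad}
|\nabla a|^2\le v/t,\qquad|\nabla\log v|\le C/\sqrt t .
\end{equation}
If $C_P(\nu)\le P$, then the law of $\theta_t$ has Poincar\'e constant at most $Pt^2+t$. Hence (compare \cite{KP})
\[
\sigma^2=\E\sigma_t^2+\Var a(\theta_t)\le(2+Pt)\,\E\sigma_t^2 .
\]
Also $\E\sigma_t^4\lesssim\min\{\sigma^4,t^{-2}\}$. The Paley--Zygmund inequality now yields
\begin{equation}\label{eq:PZ1}
\prb[\sigma_t\ge c\sigma]\ge c\qquad\text{for }t\le1/P .
\end{equation}
For isotropic $Z$ we may take $P=C_0$, and it yields
\begin{equation}\label{eq:PZ2}
\prb\big[\sigma_t\ge c/\sqrt{1+t}\,\big]\ge c\qquad\text{for all }t>0 .
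\end{equation}

(i) By scaling we may assume $P=1$. Put $F(Z,G):=\log v(tZ+\sqrt tG)$. By \eqref{eq:grad}, $F$ is $C$-Lipschitz in $G$ and $C\sqrt t$-Lipschitz in $Z$. Gaussian concentration gives $\E e^{4|F-\E[F|Z]|}\le C$. If $t\le s_0$ with $s_0$ small enough, then \eqref{eq:GM} gives $\E e^{4|\E[F|Z]-\E F|}\le C$. Thus $\E e^{2|F-\E F|}\le C$. Together with \eqref{eq:PZ1}, this forces $\E F\ge\log\sigma^2-C$. Consequently $\E\sigma_t^{-3}=\E e^{-3F/2}\lesssim\sigma^{-3}$.

(ii) The pair $(\xi,\theta_t)$ has a log-concave density $f$ on $\R\times\R^n$. By Pr\'ekopa's theorem,
\[
\Gamma(s):=\iint\min\{f(x,y),f(x+s,y)\}\,dx\,dy
\]
is log-concave on $[0,\infty)$. Given $(\xi,\theta_t)$, choose $\lambda$ uniformly in $(0,f(\xi,\theta_t))$, and let $L$ be the length of the interval $\{x:f(x,\theta_t)>\lambda\}$. The layer cake formula shows that
\[
\Gamma(s)=\E(1-s/L)_+ .
\]
Hence $\Gamma(0)=1$ and $\kappa:=\E[1/L]=-\Gamma'(0+)$, and log-concavity gives $\Gamma(s)\le e^{-\kappa s}$.

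The conditional expectation $\E[1/L\,|\,\theta_t]$ is the maximum of the conditional density of $\xi$, which is at most $1/\sigma_t$. Therefore $\Gamma(s)\ge\E(1-s/\sigma_t)_+$. By \eqref{eq:PZ2}, this is at least $c$ for some $s\ge c/\sqrt{1+t}$. It follows that $\kappa\lesssim\sqrt{1+t}$.

Next, for every $s>0$,
\[
1-\kappa s+\prb[L\le s/2]\le1-\kappa s+\E(s/L-1)_+=\Gamma(s)\le1-\kappa s+\kappa^2s^2/2 ,
\]
so $\prb[L\le s/2]\le\kappa^2s^2/2$. Given $(\theta_t,\lambda)$, the variable $\xi$ is uniform on an interval of length $L$. Thus $\E[L^2|\theta_t]\le12\sigma_t^2$, and so $\prb[L\le5\sigma_t\,|\,\theta_t]\ge\frac12$. We conclude that $\prb[\sigma_t\le\eta]\le2\,\prb[L\le5\eta]\le100\kappa^2\eta^2$.
\end{proof}

\subsection{A dimension-free trace inequality}

We write points of $\R^n$ as $(x,z)$, where $x$ is the coordinate along $u$ and $z\in u^\perp$.

\begin{proposition}\label{prop:trace}
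If $C_P(\nu)\le1$, then for all $F\in C_c^\infty(\R^n)$ and $x\in\R$,
\begin{equation}\label{eq:trace}
\int_{u^\perp}|F(x,z)|\,p(x,z)\,dz\lesssim\frac{w(x)}{\sigma}\,\|F\|_{H^1(\nu)} .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} We first prove \eqref{eq:trace} for $s_0$-strongly log-concave $\nu$, without assuming $C_P(\nu)\le1$. Fix $x$ and put $\rho:=\sigma q(x)\le1$. Let $J=[m-c\sigma,m+c\sigma]$ be the interval from \eqref{eq:1d}.

For $y\in J$, let $T$ be the Brenier map from the density $f_0=p(x,\cdot)/q(x)$ to $f_1=p(y,\cdot)/q(y)$. Let $W$ have density $f_0$. For $r\in[0,1]$ put
\[
x_r:=(1-r)x+ry,\qquad T_r:=(1-r)\mathrm{Id}+rT,\qquad U_r:=(x_r,T_rW),\qquad D:=U_1-U_0 .
\]
By McCann's results \cite{Mc}, $T_r$ is almost everywhere injective, and the density $f_r$ of $T_rW$ satisfies $f_r(T_rW)\le f_0(W)^{1-r}f_1(TW)^r$ almost surely. Strong log-concavity gives
\[
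p(U_r)\ge p(U_0)^{1-r}p(U_1)^r\,e^{s_0r(1-r)|D|^2/2}.
\]
Since $q(x)^{1-r}q(y)^r\gtrsim\rho/\sigma$, we obtain $f_r(T_rW)\,e^{s_0r(1-r)|D|^2/2}\lesssim\sigma p(U_r)/\rho$. Hence, for every measurable $\phi\ge0$,
\begin{equation}\label{eq:geo}
\E\Big[\phi(U_r)\,e^{s_0r(1-r)|D|^2/2}\Big]\lesssim\frac\sigma\rho\int\phi(x_r,z)\,p(x_r,z)\,dz .
\end{equation}

Taking $\phi=1$ and $r=\frac12$ gives $\E e^{s_0|D|^2/8}\lesssim1/\rho$. By Jensen's inequality,
\[
\E|D|^2\lesssim1+\log(1/\rho)\qquad\text{for all }y\in J .
\]
Now take $\phi=|\nabla F|^2$ in \eqref{eq:geo} and average over $y\in J$. As $dx_r=r\,dy$ and $|J|\gtrsim\sigma$, we get
\[
\frac1{|J|}\int_J\E|\nabla F(U_r)|^2\,dy\lesssim\frac1{r\rho}\int|\nabla F|^2d\nu .
\]
By \eqref{eq:1d}, the average of $\E|F(U_1)|$ over $y\in J$ is at most $C\int|F|\,d\nu$. We insert these three estimates into
\[
|F(U_0)|\le|F(U_1)|+\int_0^1|\nabla F(U_r)|\,|D|\,dr
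\]
and use the Cauchy--Schwarz inequality. Since $r^{-1/2}$ is integrable,
\[
\E|F(U_0)|\lesssim\rho^{-1/2}\big(1+\log(1/\rho)\big)^{1/2}\|F\|_{H^1(\nu)}\lesssim\rho^{-3/4}\|F\|_{H^1(\nu)} .
\]
Multiplying by $q(x)=\rho/\sigma$ proves \eqref{eq:trace}.

\emph{Step 2.} Now let $C_P(\nu)\le1$, and write $\nu=\E\nu_t$ with $t=s_0$. Let $q_t$ be the density of $\xi$ under $\nu_t$. The left side of \eqref{eq:trace} is linear in the density. By Step 1 and H\"older's inequality, it is at most a constant times
\[
\E\Big[\sigma_t^{-3/4}q_t(x)^{1/4}\|F\|_{H^1(\nu_t)}\Big]\le\big(\E\sigma_t^{-3}\big)^{1/4}\big(\E q_t(x)\big)^{1/4}\big(\E\|F\|^2_{H^1(\nu_t)}\big)^{1/2}.
\]
By Lemma \ref{lem:var}(i), this is at most $C\sigma^{-3/4}q(x)^{1/4}\|F\|_{H^1(\nu)}$, as claimed.
\end{proof}

\subsection{Sums of regression curves}\label{sub:reg}

A regression function of a log-concave vector can be arbitrarily steep near the ends of the range of $\xi$. Its weighted variation, however, is always bounded.

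\begin{lem}\label{lem:BV}
For $v\in\R^n$, the function $g_v(x):=\E[\langle Z,v\rangle\,|\,\xi=x]$ is locally Lipschitz, and
\[
\int_\R w(x)\,|g_v'(x)|\,dx\lesssim\sqrt{\Var\langle Z,v\rangle}.
\]
\end{lem}

\begin{proof}
Write $\langle Z,v\rangle=\beta\xi+\zeta$ with $\zeta$ uncorrelated with $\xi$. By \eqref{eq:1d}, the linear part contributes $|\beta|\int w\lesssim|\beta|\sigma$. If $\zeta$ is constant, we are done. Otherwise, by affine changes of $\xi$ and $\zeta$, we may assume that $(\xi,\zeta)$ is isotropic with log-concave density $f$. We must then show that the regression function of $\zeta$ has weighted variation at most $C$.

This function equals $(N_+-N_-)/q$, where
\[
N_\pm(x):=\int_0^\infty z\,f(x,\pm z)\,dz .
\]
By Pr\'ekopa's theorem, $N_+$, $N_-$ and $q$ are positive log-concave functions, hence locally Lipschitz and unimodal. Let $N$ be either of $N_\pm$. H\"older's inequality and the bound $f(x,z)\le Ce^{-c|z|}$ give $N\lesssim q^{7/8}\le1$. Therefore
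\[
\int q^{1/4}\Big|\Big(\frac Nq\Big)'\Big|\le\int q^{-3/4}|N'|+\int Nq^{-7/4}|q'|\lesssim\int N^{-6/7}|N'|+\int q^{-7/8}|q'| .
\]
By unimodality, the right side is at most $14(\max N)^{1/7}+16(\max q)^{1/8}\le C$.
\end{proof}

We now consider finitely many unit vectors $u_i$ and use the notation $\xi_i,\sigma_i,w_i$ for $u=u_i$.

\begin{proposition}\label{prop:sum}
Assume that $C_P(\nu)\le P$ and $\|\sum_iu_i\otimes u_i\|\le\Lambda$.
\begin{itemize}
\item[(i)] For locally Lipschitz functions $g_i$ with $\E g_i(\xi_i)^2<\infty$,
\[
\Var\Big[\sum_ig_i(\xi_i)\Big]\lesssim\Lambda P\sum_i\sigma_i^{-2}\Big(\int w_i\,|g_i'|\Big)^2 .
\]
\item[(ii)] The random vectors $b_i:=\E[Z|\xi_i]-\E Z$ satisfy
\[
\E\Big|\sum_ib_i\Big|^2\lesssim\Lambda P^2\sum_i\sigma_i^{-2}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
By scaling we may assume $P=1$. Let $\mathcal H$ be the Hilbert space dual to $(C_c^\infty(\R^n),\|\cdot\|_{H^1(\nu)})$. Define
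\[
\Phi_i:L^1(w_i\,dx)\to\mathcal H,\qquad(\Phi_i\phi)(F):=\E[\phi(\xi_i)F(Z)] .
\]
Proposition \ref{prop:trace} shows that $\|\Phi_i\|\lesssim1/\sigma_i$.

Let $Y=\sum_ig_i(\xi_i)$, where we may assume $g_i'\in L^1(w_i\,dx)$, and let $f\in C_c^\infty(\R^n)$. Integrating by parts,
\[
\big|\E[Y\mathscr Lf(Z)]\big|=\Big|\sum_i\E\big[g_i'(\xi_i)\,\partial_{u_i}f(Z)\big]\Big|\le\Big(\sum_i\|\Phi_ig_i'\|^2_{\mathcal H}\Big)^{1/2}\Big(\sum_i\|\partial_{u_i}f\|^2_{H^1(\nu)}\Big)^{1/2}.
\]
The last sum is at most $\Lambda\int(|\nabla f|^2+\|\nabla^2f\|^2_{\rm HS})\,d\nu$, and hence at most $2\Lambda\int(\mathscr Lf)^2d\nu$ by \eqref{eq:bochner}. Since the functions $\mathscr Lf$ are dense among centered functions,
\begin{equation}\label{eq:Hminus}
\Var\Big[\sum_ig_i(\xi_i)\Big]\le2\Lambda\sum_i\|\Phi_ig_i'\|^2_{\mathcal H}.
\end{equation}
This proves (i).

For (ii), let $\Psi_i:\R^n\to L^1(w_i\,dx)$ map $v$ to the derivative of $x\mapsto\E[\langle Z,v\rangle\,|\,\xi_i=x]$. This map is linear, and $\|\Psi_i\|\lesssim1$ by Lemma \ref{lem:BV}, because $\|\Cov\nu\|\le1$. We apply \eqref{eq:Hminus} to each coordinate of $\sum_ib_i$ and then use \eqref{eq:GT}:
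\[
\E\Big|\sum_ib_i\Big|^2\le2\Lambda\sum_i\sum_{l=1}^n\|\Phi_i\Psi_ie_l\|^2_{\mathcal H}\lesssim\Lambda\sum_i\sigma_i^{-2}.\qedhere
\]
\end{proof}

\subsection{Total correlation along the channel}

In this subsection $Z$ is regular and isotropic, and $R$ is an invertible correlation matrix. We put
\[
X:=R^{1/2}Z,\qquad u_i:=R^{1/2}e_i,\qquad\Lambda:=\|R\| .
\]
Then $X_i=\langle Z,u_i\rangle$, $|u_i|=1$ and $\sum_iu_i\otimes u_i=R$. We also put
\[
b_S^t:=\E[Z|\theta_t,X_S]-\E[Z|\theta_t],\qquad b_i^t:=b^t_{\{i\}},\qquad\TC(X_S|\theta_t):=\sum_{i\in S}h(X_i|\theta_t)-h(X_S|\theta_t).
\]
The next lemma is the reduction to pairs. It allows us to discard a set of bad indices at each time.

\begin{lem}\label{lem:pairs}
For $t>0$, let $\mathcal I_t\subseteq\{1,\dots,n\}$ be a set that depends measurably on $(t,\theta_t)$. Then, for all $T>0$,
\[
\E_S\big[\TC(X_S)-\TC(X_S|\theta_T)\big]\le\frac12\int_0^T\bigg(\frac{k^2}{n^2}\,\E\Big|\sum_{i\in\mathcal I_t}b_i^t\Big|^2+\frac kn\,\E\sum_{i\notin\mathcal I_t}|b_i^t|^2\bigg)dt .
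\]
\end{lem}

\begin{proof}
Since $X_S$ is a function of $Z$, we have $I(X_S;\theta_T)=I(Z;\theta_T)-I(Z;\theta_T|X_S)$. We apply \eqref{eq:immse} to $Z$ and to its conditional laws given $X_S$. By Pythagoras' theorem, $I(X_S;\theta_T)=\frac12\int_0^T\E|b_S^t|^2dt$. Consequently
\begin{equation}\label{eq:red}
\TC(X_S)-\TC(X_S|\theta_T)=\sum_{i\in S}I(X_i;\theta_T)-I(X_S;\theta_T)=\frac12\int_0^T\E\Big[\sum_{i\in S}|b_i^t|^2-|b_S^t|^2\Big]dt .
\end{equation}
Let $y:=\sum_{i\in S\cap\mathcal I_t}b_i^t$. For $i\in S$ we have $\E[b_S^t|\theta_t,X_i]=b_i^t$. Therefore
\[
\E|b_S^t|^2\ge2\,\E\langle b_S^t,y\rangle-\E|y|^2=\E\sum_{i\in S\cap\mathcal I_t}|b_i^t|^2-\E\sum_{\substack{i,j\in S\cap\mathcal I_t\\ i\ne j}}\langle b_i^t,b_j^t\rangle .
\]
We insert this into \eqref{eq:red} and average over $S$. An index lies in $S$ with probability $k/n$, and two distinct indices lie in $S$ with probability $\frac{k(k-1)}{n(n-1)}\le\frac{k^2}{n^2}$. Finally, the sum of $\langle b_i^t,b_j^t\rangle$ over distinct $i,j\in\mathcal I_t$ is at most $|\sum_{i\in\mathcal I_t}b_i^t|^2$.
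\end{proof}

After a polynomial time, essentially only the Gaussian part of the total correlation remains.

\begin{lem}\label{lem:end}
For $T=n^7$ and every $S$, we have $\TC(X_S|\theta_T)\le-\frac12\log\det R_S+C/n$.
\end{lem}

\begin{proof}
Put $\ell:=\frac12\log(2\pi e/T)$ and $\delta:=h(Z+G/\sqrt T)-h(Z)$. Then
\[
h(Z|\theta_T)=h(Z)-I(Z;\theta_T)=n\ell-\delta .
\]
Since $\|A_T\|\le1/T$, the orthogonal projection of $Z$ to any $d$-dimensional subspace has conditional entropy at most $d\ell$. In particular, $h(X_i|\theta_T)\le\ell$. Let $\Pi$ be the orthogonal projection onto the span of $(u_i)_{i\in S}$. By subadditivity of entropy,
\[
h(X_S|\theta_T)-\tfrac12\log\det R_S=h(\Pi Z|\theta_T)\ge h(Z|\theta_T)-(n-|S|)\ell=|S|\ell-\delta .
\]
It remains to show that $\delta\lesssim1/n$.

Let $e^{-\psi}$ be the density of $Y=Z+\sqrt sG$. By \eqref{eq:LV} and Jensen's inequality, $\psi(v)\le\psi(0)+n\le\E\psi(Y)+n$ for $|v|\le1/9$. By convexity,
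\[
\langle\nabla\psi(Y),v\rangle\le\langle\nabla\psi(Y),Y\rangle+\psi(v)-\psi(Y).
\]
We take the supremum over $|v|\le1/9$ and then the expectation. As $\E\langle\nabla\psi(Y),Y\rangle=n$, this gives $\E|\nabla\psi(Y)|\le18n$.

Thus $\zeta:=|\E[G|Y]|=\sqrt s\,|\nabla\psi(Y)|$ satisfies $\E\zeta\lesssim n\sqrt s$ and $\E\zeta^4\lesssim n^2$. H\"older's inequality yields $\E\zeta^2\lesssim n^{4/3}s^{1/3}$. By de Bruijn's identity,
\[
\delta=\frac12\int_0^{1/T}\frac{\E\zeta^2}{s}\,ds\lesssim n^{4/3}T^{-1/3}=\frac1n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We normalize the coordinates to have mean zero and variance one.

(i) Write $X=R^{1/2}Z$ with $Z$ isotropic. Replacing $Z$ by $(Z+\eps G)/\sqrt{1+\eps^2}$ does not change $R$, and relative entropy is jointly lower semicontinuous under weak convergence. So we may assume that $Z$ is regular.

Let $\sigma_{i,t}^2:=\Var[X_i|\theta_t]$. Proposition \ref{prop:sum}(ii), applied to $\nu_t$, gives
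\begin{equation}\label{eq:main}
\E\bigg[\Big|\sum_{i\in\mathcal I_t}b_i^t\Big|^2\,\bigg|\,\theta_t\bigg]\lesssim\Lambda\,C_P(\nu_t)^2\sum_{i\in\mathcal I_t}\sigma_{i,t}^{-2}.
\end{equation}
For discarded indices we use the trivial bound $\E[|b_i^t|^2\,|\,\theta_t]\le\Tr A_t$.

Let $t_1:=s_0/C_0$ and $T:=n^7$. Let $t_0:=c/\log^2n$, with $c$ so small that $t_0\le t_1$ and that \eqref{eq:cov} gives $\prb[\|A_t\|>2]\le n^{-6}$ for $t\le t_0$. By Lemma \ref{lem:var}(i), $\E\sigma_{i,t}^{-2}\lesssim1$ for $t\le t_1$. We bound the integrand in Lemma \ref{lem:pairs} on three intervals.

\emph{The range $0<t\le t_0$.} Let $\mathcal I_t$ contain all indices if $\|A_t\|\le2$, and none otherwise. In the first case, $C_P(\nu_t)\le2C_0$ by \eqref{eq:KLS}. Moreover, $\E(\Tr A_t)^2\le\E|Z|^4\lesssim n^2$. By \eqref{eq:main} and the Cauchy--Schwarz inequality, the integrand is at most a constant times
\[
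\Lambda\frac{k^2}n+\frac k{n^2}.
\]

\emph{The range $t_0<t\le t_1$.} Let $\mathcal I_t$ contain all indices. Since $C_P(\nu_t)\le1/t$, the integrand is at most $C\Lambda k^2/(nt^2)$. Its integral is at most $C\Lambda k^2\log^2n/n$.

\emph{The range $t_1<t\le T$.} Let $\mathcal I_t:=\{i:\sigma_{i,t}\ge n^{-5}\}$. By Lemma \ref{lem:var}(ii),
\[
\prb[i\notin\mathcal I_t]\lesssim t\,n^{-10},\qquad\E\big[\sigma_{i,t}^{-2}\mathbf 1_{\{i\in\mathcal I_t\}}\big]\le\int_0^{n^{10}}\min\{1,Ct/y\}\,dy\lesssim t\log n .
\]
Using $C_P(\nu_t)\le1/t$ and $\Tr A_t\le n/t$, we see that the integrand is at most a constant times
\[
\Lambda\frac{k^2}n\cdot\frac{\log n}t+\frac k{n^9}.
\]
Its integral is again at most $C\Lambda k^2\log^2n/n$.

Adding the three contributions and using Lemma \ref{lem:end} proves (i).

(ii) Replacing $X$ by $X+\eps G$ makes $R$ invertible and does not increase $\|R\|$. Total variation distance is lower semicontinuous under weak convergence, so we may assume that $R$ is invertible. We may also assume $k\le n/2$, since otherwise the bound is trivial.

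Let $\mathcal D(Y)$ be the relative entropy of $Y$ with respect to the Gaussian vector with the same mean and covariance. Then
\[
\beta_S:=\TC(X_S)+\tfrac12\log\det R_S=\mathcal D(X_S)-\sum_{i\in S}\mathcal D(X_i).
\]
Part (i) bounds the average of $\beta_S$. To bound its positive part, we need a lower bound on $\beta_S$.

Enumerate $S$ in uniformly random order as $i_1,\dots,i_k$. Let $\delta_l$ be the squared length of the projection of $u_{i_l}$ onto the span of $u_{i_1},\dots,u_{i_{l-1}}$. Since $\|\sum_iu_i\otimes u_i\|=\Lambda$, we have $\E\delta_l\le\Lambda(l-1)/(n-l+1)$. Hence $d:=\sum_l\delta_l$ satisfies
\[
\E d\le\Lambda k^2/n .
\]
Let $S':=\{i_l:\delta_l\le\frac12\}$. Then $|S\setminus S'|\le2d$, and Gram--Schmidt orthogonalization gives
\[
\det R_{S'}\ge\prod_{l:\,\delta_l\le1/2}(1-\delta_l)\ge e^{-2d}.
\]
Now $\mathcal D(X_S)\ge\mathcal D(X_{S'})$, and $\mathcal D(X_i)\le C$ by \eqref{eq:1d}. As total correlation is nonnegative,
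\[
\beta_S\ge\beta_{S'}-C|S\setminus S'|\ge\tfrac12\log\det R_{S'}-Cd\ge-Cd .
\]
Together with (i), this shows that $\E_S(\beta_S)_+\lesssim\Lambda k^2\log^2n/n$.

If $S'=S$, then $\TC(X_S)\le\beta_S+d$. Otherwise $d\ge\frac12$. In both cases $\min\{1,\TC(X_S)\}\le(\beta_S)_++2d$. By Pinsker's inequality, $\Delta(X_S)^2\le\min\{1,\TC(X_S)\}$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We drop the superscript $(n)$ and normalize the coordinates. The equivalence of (b) and (c) follows from $\|R\|^2\le\|R\|^2_{\rm HS}\le n\|R\|$.

Condition (a) for $k$ implies (a) for pairs. Since fourth moments are bounded, the Cauchy--Schwarz inequality gives $R_{ij}^2\lesssim\Delta(X_{\{i,j\}})$ for $i\ne j$. So (a) implies (b).

Assume (b). Choose $m=m(n)\le n$ tending to infinity so slowly that $m^2n^{-2}\sum_{i\ne j}R_{ij}^2\to0$. For a uniformly random set $J$ of $m$ indices we then have $\E\|R_J-\mathrm{Id}\|^2_{\rm HS}\to0$. Hence $\|R_J\|\le2$ with probability tending to one. A random $k$-element subset of $J$ is a uniformly random $k$-element subset of $\{1,\dots,n\}$. Theorem \ref{thmA}(ii), applied to $X_J$, now gives $\E_S\Delta(X_S)\le o(1)+Ck\log m/\sqrt m$, which proves (a).
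\end{proof}

\section{Proof of Theorem \ref{thmB}}

Affine changes of the individual coordinates affect neither $R$ nor the total variations. We may therefore assume that the coordinates are centered with variance one.

Suppose first that $X$ is regular and that the $g_i$ are smooth. Write $X_i=\langle Z,u_i\rangle$ with $Z$ isotropic and $u_i=R^{1/2}e_i$. We apply Proposition \ref{prop:sum}(i) with $P=C_0$, $\Lambda=\|R\|$ and $\sigma_i=1$. Since $w_i\le1$, it gives the asserted inequality.

For general $X$, apply this to $X+\eps G$ and let $\eps\to0$. This is allowed because the $g_i$ are bounded and continuous. Finally, mollifying a function of bounded variation does not increase its variation, and the mollifications converge boundedly outside a countable set. Each $X_i$ has a density, so the inequality extends to all $g_i$ of bounded variation. The last assertion is the case $g_i=\frac1n\mathbf 1_J$. \qed

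\section{Proof of Theorem \ref{thmC}}

(i) The vector $X$ is uniform in the convex body $K\cap\mathbb B^{n,V}_r$, and hence log-concave. Given $i\ne j$, its law is invariant under a change of signs that reverses the sign of $\Cov(X_i,X_j)$. So $R$ is the identity, and Theorem \ref{thmA}(i) applies.

(ii) The law of $X$ is $1$-strongly log-concave, so $\|\Cov X\|\le1$. In particular, $\sigma_i^2:=\Var X_i\le1$. Relative entropy with respect to a product measure is superadditive, so
\[
an\ge-\log\mu_V^{\otimes n}(K)=H\big(\mathrm{Law}(X)\,\big|\,\mu_V^{\otimes n}\big)\ge\sum_{i=1}^nH\big(\mathrm{Law}(X_i)\,\big|\,\mu_V\big).
\]
The density of $\mu_V$ is bounded, and $h(X_i)\le\frac12\log(2\pi e\sigma_i^2)$. Hence the $i$th term is at least $\log(1/\sigma_i)-C_V$, where $C_V\ge0$ depends only on $V$. It follows that
\[
\sum_{i=1}^n\log(1/\sigma_i)\le(a+C_V)\,n ,
\]
and all summands are nonnegative. Put $v:=e^{-(a+C_V)/\eps}$ and $J:=\{i:\sigma_i\ge v\}$. By Markov's inequality, $|J|\ge(1-\eps)n\ge n/2$. Since $\|\Cov X_J\|\le1$, we have $\|R_J\|\le v^{-2}$.

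If $|J|=1$, there is nothing to prove. Otherwise we apply Theorem \ref{thmA}(ii) to the log-concave vector $X_J$, which gives the claim with $C(V,a,\eps)=C/v$. \qed

\begin{rem}
Part (i) does not extend to all convex sets. Consider
\[
K=\Big\{x\in[-1,1]^n:\ \max_i|x_i-\bar x|\le\tfrac14\Big\},\qquad\bar x:=\frac1n\sum_{i=1}^nx_i ,
\]
which lies in $\mathbb B^{n,V}_r$ if $r\ge V(1)$. For $X$ uniform in $K$, the density of $\bar X$ is constant and maximal on $[-\frac34,\frac34]$. Hence $\|R\|\ge n\Var\bar X\ge cn$. By Corollary \ref{cor}, even pairs of coordinates fail to be asymptotically independent.
\end{rem}

\end{document}
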